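# A Polylogarithmic Approximation Algorithm for Technology Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the *technology diffusion problem* we are given an $n$-node graph and a threshold $\theta(v)$ for each vertex $v$. A vertex becomes active once doing so would place it in a connected set of at least $\theta(v)$ active vertices. We seek a smallest set of initially active vertices from which the whole graph becomes active. The problem is set-cover hard to approximate. Könemann, Sadeghian and Sanità, building on their algorithm for node-weighted prize-collecting Steiner tree, obtained a guarantee of $O(\min\{d,l\}\log n)$, where $d$ is the diameter and $l$ is the number of distinct thresholds. Both parameters can be linear in $n$. We remove the dependence on them, and give a randomized polynomial-time $O(\log^2 n\log\log n)$-approximation algorithm for all instances. The algorithm solves a node-weighted Steiner tree problem with arbitrarily many simultaneous quotas.

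## 1 Introduction

The *technology diffusion* problem (TD) was introduced by Goldberg and Liu [7] to model the adoption of network protocols. The input is a connected, undirected $n$-node graph $G=(V,E)$ and a threshold $\theta(v)\in\{2,\dots,n\}$ for each vertex. A set of *seeds* is active at the start. An inactive vertex $v$ becomes active if its component in the subgraph induced by $v$ and the active vertices has at least $\theta(v)$ vertices. We wish to activate all of $V$ using as few seeds as possible.

Goldberg and Liu proved an $\Omega(\log n)$ hardness of approximation by a reduction from set cover. They also gave an $O(dl\log n)$-approximation, where $d$ is the diameter of $G$ and $l$ is the number of distinct thresholds.

Further progress came from node-weighted network design. Klein and Ravi [11] gave a logarithmic approximation for node-weighted Steiner tree, and Moss and Rabani [14] studied its prize-collecting, quota and budget versions (see also [2]). Könemann, Sadeghian and Sanità [12] found an error in the prize-collecting algorithm of [14]. They replaced it by a Lagrangean multiplier preserving $O(\log n)$-approximation, which restores the logarithmic guarantee for the quota version. One of their motivations was TD, for which they obtained an $O(\min\{d,l\}\log n)$-approximation [13].

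To our knowledge this is the best previous bound. It gives nothing in the worst case, since $d$ and $l$ can both be $\Omega(n)$. Our main result shows that neither parameter is needed.

**Theorem 1.1.** *There is a randomized polynomial-time $O(\log^2 n\log\log n)$-approximation algorithm for TD.*

We derive the theorem from a result on a rooted problem, which we call *multi-quota Steiner tree* (MQST). The input is a connected graph $G=(V,E)$, a root $r$, *release times* $\theta(v)\in[n]$ with $\theta(r)=1$, and quotas $q_1,\dots,q_n\in\{0,\dots,n\}$. For a *time* $t\in[n]$ let $V_t=\{v:\theta(v)\le t\}$. For $S\subseteq V$ let

$$K_t(S)=\text{the vertex set of the component of } r \text{ in } G[V_t\cup S].$$

This set grows with both $t$ and $S$. We call $S$ *feasible* if $|K_t(S)|\ge q_t$ for all $t$, and we look for a smallest feasible set. With one non-zero quota, this is the quota version of node-weighted Steiner tree with unit profits and costs in $\{0,1\}$.

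**Theorem 1.2.** *There is a randomized polynomial-time algorithm for MQST that always returns a feasible set. With probability at least $1/2$, the set has size*

$$O\big(\log n\cdot\log(2+\mathrm{opt})\cdot\log\log n\big)\cdot\mathrm{opt},$$

*where $\mathrm{opt}$ is the size of an optimum solution.*

Repetition makes the failure probability exponentially small. We do not match the lower bound for TD: a gap of $O(\log n\log\log n)$ remains. As in [7, 13], all seeds have the same cost.

We first state the linear program we use. We then explain why the quotas cannot be handled separately, and outline our method. Logarithms written $\log$ are in base 2.

### 1.1 LP formulation for MQST

Fix an optimum solution $O$, so that $r\notin O$. We may assume $O\neq\emptyset$. The algorithm tries all values $k\in[n]$ and keeps the best feasible set found, so in the analysis we take $k=|O|$.

A *$(u,t)$-cut* is a set $Z\subseteq V\setminus V_t$ that meets every $r,u$-path; it may contain $u$. We have a variable $x_v$ for choosing $v$, and a variable $y_{u,t}$ for connecting $u$ to the root by time $t$.

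$$
\begin{aligned}
x(V)&\le k,\\
x(Z)&\ge y_{u,t}&&\forall u\in V,\ t\in[n],\ (u,t)\text{-cuts } Z,\\
0\le x,y&\le 1.
\end{aligned}\tag{P}
$$

These constraints can be separated by minimum cut computations. Let $x^*$ be the indicator vector of $O$, and let $y^*_{u,t}$ be 1 if $u\in K_t(O)$ and 0 otherwise. Then $(x^*,y^*)$ satisfies (P). The quotas do not appear in (P). They will enter through cutting planes.

### 1.2 One quota at a time

Running the quota algorithm of [12, 14] once for each distinct threshold yields a guarantee of $O(l\log n)$. This approach can lose a linear factor even if each call is solved optimally and reuses all earlier purchases.

Take a star with centre $r$ and leaves $z,b_1,\dots,b_{n-2}$. Let $\theta(z)=n$, $\theta(b_i)=i+2$ and $q_t=t$. At each time $2\le t\le n-1$, the set $K_t(\emptyset)$ is one vertex short of its quota. Buying $b_{t-1}$ is an optimal remedy, but it is useless afterwards, since $b_{t-1}$ is released at time $t+1$. We may thus buy $n-2$ vertices, although $\{z\}$ is feasible.

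So a purchase must be judged by how long it remains useful. In general graphs there are two more difficulties. A path may be shared by purchases that serve different times, and different purchases may connect the same vertices.

### 1.3 The new algorithm

Our method has three main ingredients.

The first is a decomposition of the optimum (Lemma 3.6). Consider a part of the optimum tree whose cost is small compared with its distance from the root. While this remains so, none of its vertices reaches the root for free, and its contribution to the quotas can only grow. The distance can halve only $O(\log k)$ times, and at each distance scale the contribution can double only $O(\log n)$ times. We can therefore replace the optimum by simple *pieces*. Apart from single vertices, each piece supplies one fixed set of vertices during one interval of time.

The second ingredient deals with overlaps. We connect all pairs $(u,t)$ with large $y_{u,t}$, and then look for a fractional solution made of pieces in which no remaining vertex is used much. If we do not find one, we obtain an inequality that separates $y$ from $y^*$.

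The third is a rounding procedure for such fractional solutions that loses only a factor $O(\log\log n)$.

Several tools are borrowed. The factor-two reduction from TD to a connected process is due to Goldberg and Liu [7]. Fixing large variables and separating on the residual instance follows Carr et al. [4]; see also [6] for covering problems on a line. We use approximate separation as in Carr and Vempala [5]. The greedy assignment of profits in Lemma 3.3 comes from Khuller, Purohit and Sarpatwar [10]. Lemma 3.1 combines a covering step with the ball-packing analysis of greedy Steiner trees, as in work on online network design [1, 9, 15]. Our rounding is in the spirit of Varadarajan's quasi-uniform sampling [16].

## 2 Algorithm

We use the parameters

$$h=\lceil\log n\rceil+1,\qquad L=22\,kh\,(\lfloor\log k\rfloor+1),\qquad \eta=\frac1{32},\qquad \varepsilon=\frac\eta3,$$

and an absolute constant $\alpha$ that is fixed in Lemma 3.4.

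Suppose that a set $A\subseteq V$ has been bought. A vertex is *free at time $t$* if it lies in $V_t\cup A$. Let $D_t=q_t-|K_t(A)|$, and call $t$ *deficient* if $D_t>0$.

A *piece* $P$ consists of a set $S_P\subseteq V$ and, for each time $t$, a set

$$X_{P,t}\subseteq K_t(A\cup S_P)\setminus K_t(A).$$

We say that $P$ *claims* the vertices of $X_{P,t}$ at time $t$. Each piece has one of two types.

- A *single* piece has $|S_P|=1$, and its sets $X_{P,t}$ are otherwise unrestricted. Its weight is $w(P)=h$.
- A *steady* piece has an interval $I_P=[a,b]$ and a set $X_P\subseteq K_a(A\cup S_P)\setminus K_b(A)$. It claims $X_P$ at every time in $I_P$, and nothing at other times. Its weight is $w(P)=|S_P|$.

If some pieces together claim at least $D_t$ distinct vertices at each deficient time $t$, then adding their sets $S_P$ to $A$ gives a feasible solution.

For deficient $t$ let $g_t(P)=\min\{|X_{P,t}|,D_t\}/D_t$. A *cover* is a feasible solution of the following program.

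$$
\begin{aligned}
\min\quad&\sum_P w(P)z_P&&&&\text{(C)}\\
\text{s.t.}\quad&\sum_P g_t(P)z_P\ge\tfrac12&&\forall \text{ deficient } t,&&(1)\\
&\sum_{P:\,u\in X_{P,t}}z_P\le\eta&&\forall t,\ \forall u\notin K_t(A),&&(2)\\
&z\ge0.
\end{aligned}
$$

The dual has variables $\beta_t$ for (1) and $\gamma_{u,t}$ for (2). Sums involving these variables always range over the indices for which they are defined. Writing

$$\mathrm{val}(P)=\sum_t\beta_tg_t(P)-\sum_t\sum_{u\in X_{P,t}}\gamma_{u,t},$$

the dual is

$$\max\Big\{\tfrac12\sum_t\beta_t-\eta\sum_{u,t}\gamma_{u,t}\ :\ \mathrm{val}(P)\le w(P)\ \ \forall P,\ \ \beta,\gamma\ge0\Big\}.\tag{D}$$

The main algorithm runs the ellipsoid method on (P). Whenever it reaches a point $(x,y)$ satisfying (P), it computes $A=$ `ConnectPairs`$(x,y)$ and calls `FindCover`$(A)$. There are two outcomes.

[i] `FindCover` returns a cover $z$. We then output `RoundCover`$(A,z)$ and stop.

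[ii] `FindCover` returns a vector $(\beta,\gamma)$. We then give the ellipsoid method the cutting plane

$$3\sum_{u,t}\gamma_{u,t}\,y_{u,t}\ \ge\ \eta\sum_{u,t}\gamma_{u,t}+1.\tag{$\star$}$$

If no value of $k$ leads to a feasible set, we return $V$.

### 2.1 ConnectPairs

Let $R$ be the set of pairs $(u,t)$ with $y_{u,t}\ge\varepsilon$ and $u\notin K_t(\emptyset)$.

Given such a pair and a current set $A$, let $\mathrm{dist}(v)$ be the least number of vertices outside $V_t\cup A$ on a $u,v$-path, ends included. The *$i$-th layer* of the pair is the set of vertices $v\notin V_t\cup A$ with $\mathrm{dist}(v)=i$.

1. With $A=\emptyset$, compute the first layer of every pair in $R$. Use the greedy algorithm to find a set $A_0$ meeting all these layers, and set $A=A_0$.
2. Scan $R$ in non-decreasing order of $t$. Whenever $u\notin K_t(A)$, take a $u,r$-path with fewest vertices outside $V_t\cup A$, and add those vertices to $A$.

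### 2.2 FindCover

This procedure runs a second ellipsoid method, on the constraints of (D) together with

$$\tfrac12\sum_t\beta_t-\eta\sum_{u,t}\gamma_{u,t}\ge\alpha L+1.\tag{3}$$

At each point $(\beta,\gamma)\ge0$ satisfying (3), it uses Lemma 3.4 below to look for a piece with $\mathrm{val}(P)>w(P)$. If none is found, it returns $(\beta,\gamma)$. If instead the ellipsoid method proves infeasibility, it solves (C) restricted to the pieces found, and returns the solution.

### 2.3 RoundCover

To *sample a piece at rate $\lambda$* means to select it with probability $\min\{1,\lambda z_P\}$, independently of all other choices. Let

$$\lambda_1=\lceil64(1+\ln(2h^4))\rceil,\qquad\lambda_2=\lceil64(1+\ln(4n))\rceil.$$

The dyadic subintervals of $[1,2^{h-1}]$ form a binary tree with $h$ levels. The *parts* of a steady piece $P$ are the maximal dyadic intervals contained in $I_P$. They partition $I_P$, and there are at most $2h$ of them.

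Call a deficient time *steady* if steady pieces contribute at least $1/4$ to its constraint (1). For a steady time $t$, let $\hat D_t$ be the power of two in $[D_t,2D_t)$. Let $J_1\supset\dots\supset J_h$ be the dyadic intervals containing $t$, and put

$$\mu_i=\sum_{P:\ J_i\text{ is a part of }P}z_P\,\frac{\min\{|X_P|,\hat D_t\}}{\hat D_t}.$$

Then $\sum_i\mu_i\ge1/8$. Let $i$ be the least index with $\mu_1+\dots+\mu_i\ge1/16$. We have both

$$\mu_1+\dots+\mu_i\ge\tfrac1{16}\qquad\text{and}\qquad\mu_i+\dots+\mu_h\ge\tfrac1{16}.\tag{4}$$

We call $(J_i,\hat D_t)$ the *test* of $t$. Many times may have the same test.

1. Sample every steady piece at rate $\lambda_1$.
2. A test $(J,D)$ *passes* if the sets $X_P$ of the selected pieces with $J\subseteq I_P$ have a union of size at least $D$. For each test $(J,D)$ that fails, *flag* all steady pieces that have a part contained in $J$.
3. Sample every flagged piece and every single piece at rate $\lambda_2$.

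The output is the union of $A$ and the sets $S_P$ of all selected pieces.

## 3 Analysis

### 3.1 Correctness

We first show that `ConnectPairs` and `FindCover` can be implemented as described.

**Lemma 3.1.** *Given a point of (P), `ConnectPairs` computes in polynomial time a set $A$ of size $O(k\log n)$ such that $u\in K_t(A)$ whenever $y_{u,t}\ge\varepsilon$.*

*Proof.* Step 2 ensures the connectivity claim, so we only need to bound $|A|$.

Consider a pair $(u,t)\in R$ and any current set $A$. Along a path from $u$, the value of $\mathrm{dist}$ increases by at most one per step, and only on entering a non-free vertex. So for $1\le i\le\mathrm{dist}(r)$, the $i$-th layer is a $(u,t)$-cut, and its $x$-value is at least $\varepsilon$.

Since $x(V)\le k$, each greedy choice in Step 1 meets at least an $\varepsilon/k$ fraction of the remaining layers. As $|R|\le n^2$, we get $|A_0|\le1+(2k/\varepsilon)\ln n$.

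Consider a purchase made for $(u,t)$ in Step 2. Some vertex of $A_0$ lies in the same component of $G[V_t\cup A]$ as $u$. The purchase connects this vertex to the root, and it stays connected for the rest of the scan. Hence there are at most $|A_0|$ purchases. In particular, purchases of a single vertex cost at most $|A_0|$ in total.

Now fix $j\ge1$, and consider the purchases whose size lies in $[2^j,2^{j+1})$. The *ball* of such a purchase is the union of the first $2^{j-1}$ layers of its pair, just before the purchase. It has $x$-value at least $\varepsilon2^{j-1}$.

These balls are disjoint. Suppose that the balls of $(u,t)$ and of a later pair $(u',t')$ share a vertex $v$. When $(u',t')$ is scanned, $v$ is non-free, and all vertices that were free for $(u,t)$ are still free. Going through $v$, we obtain a $u',u$-path with at most $2\cdot2^{j-1}-1$ non-free vertices. Since $u$ is already connected to the root, the later purchase would have size less than $2^j$, a contradiction.

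So there are at most $k/(\varepsilon2^{j-1})$ such purchases, of total size at most $4k/\varepsilon$. Summing over $j\le\log n$ finishes the proof. $\square$

To search for pieces we use the constant-factor approximation for rooted orienteering.

**Theorem 3.2** (Blum et al. [3]). *There are an integer constant $\kappa$ and a deterministic polynomial-time algorithm with the following property. Given an undirected graph with a root, non-negative vertex rewards and a bound $B$, it finds a walk from the root with at most $B$ edges. The distinct vertices of this walk carry at least $1/\kappa$ times the largest reward of any such walk.*

**Lemma 3.3.** *Fix $A$ and a time $a$, and let $p:V\to\mathbb Q_{\ge0}$ vanish on $K_a(A)$. Given an integer $s\geq 1$, we can find in polynomial time a set $S$ with $|S|\le4s$ and*

$$p(K_a(A\cup S))\ge\frac1{2\kappa}\max_{|S^*|\le s}p(K_a(A\cup S^*)).$$

*Proof.* Call the components of $G[V_a\cup A]$ *free components*. For a non-free vertex $v$, let $N(v)$ consist of $v$ and all vertices in free components adjacent to $v$.

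Define a graph $H$ on $r$ and the non-free vertices. Two non-free vertices are joined if they are adjacent in $G$, or if they are adjacent to a common free component. The root is joined to the non-free vertices adjacent to $K_a(A)$. A set $S$ of non-free vertices lies in $K_a(A\cup S)$ exactly when $H[S\cup\{r\}]$ is connected. In that case

$$K_a(A\cup S)=K_a(A)\cup\bigcup_{v\in S}N(v).$$

Order all non-free vertices greedily. At each step, take the vertex $v$ for which the not yet covered part of $N(v)$ has the largest $p$-value. Call this part $M(v)$, mark it covered, and give $v$ the reward $p(M(v))$. The sets $M(v)$ are disjoint.

Apply Theorem 3.2 to $H$ with $B=4s$, and let $S$ be the set of non-root vertices on the walk. Then $|S|\le4s$, and $p(K_a(A\cup S))$ is at least the reward of the walk.

Let $S^*$ attain the maximum in the statement. We may assume that it consists of non-free vertices and that $H[S^*\cup\{r\}]$ is connected. The maximum then equals $p(U)$, where $U=\bigcup_{v\in S^*}N(v)$. Let $Z$ consist of the first $s$ vertices $v$ in the greedy order for which $M(v)$ meets $U$, or of all such vertices if there are fewer.

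We claim that $Z$ has reward at least $p(U)/2$. This is clear if the sets $M(v)$, $v\in Z$, cover half of the value of $U$. Otherwise $|Z|=s$, and at least half of the value of $U$ was uncovered whenever a vertex of $Z$ was chosen. At each such step some vertex of $S^*$ offered at least $p(U)/(2s)$, and so did the greedy choice. This proves the claim.

Each vertex of $Z$ belongs to $S^*$ or has a neighbour in $S^*$ in $H$. So some tree of $H$ with at most $2s$ edges contains $Z\cup\{r\}$. Traversing it gives a walk with at most $4s$ edges and reward at least $p(U)/2$. $\square$

**Lemma 3.4.** *Let $\alpha=16\kappa$. Given $\beta,\gamma\ge0$, we can in polynomial time either find a piece with $\mathrm{val}(P)>w(P)$, or conclude that $\mathrm{val}(P)\le\alpha w(P)$ for all pieces.*

*Proof.* We can maximize $\mathrm{val}$ exactly over single pieces. Fix $S_P=\{v\}$. At each deficient time $t$, consider the vertices of $K_t(A\cup\{v\})\setminus K_t(A)$ with $\gamma_{u,t}<\beta_t/D_t$, and claim up to $D_t$ of them in increasing order of $\gamma_{u,t}$. At other times claim nothing.

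For steady pieces, enumerate an interval $I=[a,b]$ and integers $m,s\in[n]$. For $u\notin K_b(A)$ define

$$f(u)=\frac1m\sum_{t\in I}\beta_t\frac{\min\{m,D_t\}}{D_t}-\sum_{t\in I}\gamma_{u,t}.$$

By concavity of $\min\{\cdot,D_t\}$, a steady piece with $I_P=I$ and $|X_P|\le m$ has $\mathrm{val}(P)\ge f(X_P)$. Equality holds if $|X_P|=m$.

Also enumerate a cutoff $\nu$ among the positive values of $f$. Set $p(u)=f(u)$ if $u\notin K_b(A)$ and $f(u)\ge\nu$, and set $p(u)=0$ otherwise. Compute $S$ by Lemma 3.3. Let $X$ consist of the $m$ vertices of $K_a(A\cup S)$ with largest positive $p$-value, or of all its vertices with positive $p$-value if there are fewer. Then $(S,I,X)$ is a steady piece, and we check whether its value exceeds its weight.

Suppose that a steady piece $P^*$ has value $F>\alpha w(P^*)$. Then $X_{P^*}$ and $S_{P^*}$ are non-empty. Consider the choices $I=I_{P^*}$, $m=|X_{P^*}|$ and $s=|S_{P^*}|$, and let $\nu$ be the least value of $f$ that is at least $F/(2m)$. The vertices of $X_{P^*}$ below the cutoff contribute at most $F/2$ to $f(X_{P^*})=F$, so $p(X_{P^*})\ge F/2$. The piece we construct therefore has value at least

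$$f(X)\ge\min\Big\{m\nu,\frac F{4\kappa}\Big\}=\frac F{4\kappa}>4s\ge|S|.\qquad\square$$

We use the ellipsoid method in the following form [8]. Suppose that a procedure, given a point, either accepts it or returns a violated inequality whose encoding length is bounded by a fixed polynomial. Then in polynomial time the method either reaches an accepted point, or proves that the inequalities returned have no common solution.

**Corollary 3.5.** *`FindCover` runs in time polynomial in $n$. It returns either a cover of cost at most $\alpha L+1$ with polynomial support, or a vector $(\beta,\gamma)\ge0$ satisfying (3) and $\mathrm{val}(P)\le\alpha w(P)$ for all pieces $P$.*

*Proof.* If a point is accepted, apply Lemma 3.4. Otherwise restrict (D) to the pieces found. This program is feasible at zero and has value less than $\alpha L+1$. By LP duality, (C) restricted to the same pieces is feasible and has the same value. $\square$

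### 3.2 Decomposing an optimum solution

The next lemma is the main structural step. It holds for every set $A$, which is what makes all our cutting planes valid.

**Lemma 3.6.** *For every $A\subseteq V$ there is a family $\mathcal P$ of pieces such that*

*(a) $\sum_{P\in\mathcal P}w(P)\le L$;*

*(b) $\sum_{P\in\mathcal P}g_t(P)\ge1/2$ for every deficient time $t$;*

*(c) each vertex $u$ is claimed at time $t$ by at most $3y^*_{u,t}$ pieces of $\mathcal P$.*

*Proof.* Call a vertex *live* at time $t$ if it lies in $K_t(O)$. The sets $K_1(O)\subseteq\dots\subseteq K_n(O)=V$ are connected, so $G$ has a spanning tree $T$ in which each of them induces a subtree. Root $T$ at $r$. Ancestors of live vertices are live, and live vertices outside $O$ are free.

The *owner* $o(u)$ of a vertex $u$ is its nearest ancestor in $O\cup\{r\}$, possibly $u$ itself. Contracting each vertex into its owner turns $T$ into a tree $T'$ on $O\cup\{r\}$. At every time the following hold.

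(F1) If $u$ is live, then all vertices on the $T$-path from $u$ to $o(u)$ are free, except possibly $o(u)$.

(F2) If two neighbours in $T'$ are live, then all internal vertices of the $T$-path between them are free.

For $v\in O\cup\{r\}$, let $\delta_t(v)$ be the least number of vertices *other than $v$* that are non-free at time $t$ on an $r,v$-path in $G$. This number is non-increasing in $t$, and it is less than $k$ when $v$ is live. By (F1), if $u$ is live at time $t$, then

$$\delta_t(o(u))=0\ \Rightarrow\ u\in K_t(A\cup\{o(u)\}),\qquad\delta_t(o(u))\ge1\ \Rightarrow\ u\notin K_t(A).\tag{5}$$

Let $W_t=K_t(O)\setminus K_t(A)$. Since $O$ is feasible, $|W_t|\ge D_t$. By (F1), no vertex of $W_t$ is owned by $r$.

*Single pieces.* For each $v\in O$ we create a piece with $S_P=\{v\}$. At times with $\delta_t(v)=0$ it claims the vertices of $W_t$ owned by $v$, and at other times it claims nothing. This is a valid piece by (5).

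*Steady pieces.* Fix a *level* $j\in\{0,\dots,\lfloor\log k\rfloor\}$, and let $m_j=\lceil2^{j-1}\rceil$. A closed walk around $T'$ is a sequence of $2k+1\le3k$ vertices. Cut it into consecutive *blocks* of $m_j$ entries, the last block possibly being shorter. The number of blocks is at most

$$3k/m_j+1\le7k/2^j.$$

Assign each $v\in O$ to the block containing its first occurrence.

The vertices of a block $B$ induce a subtree of $T'$, and so do the vertices of $T'$ that are live at time $t$. The live vertices of $B$ are therefore connected in $T'$. By (F2), their $\delta_t$-values differ by at most $m_j-1$.

Call $t$ *busy* for $B$ if some live vertex $v$ assigned to $B$ has $2^j\le\delta_t(v)<2^{j+1}$. At a busy time we have

$$2^{j-1}<\delta_t(v')<3\cdot2^j\qquad\text{for every live vertex } v' \text{ of } B.\tag{6}$$

Let $Z_t(B)$ be the set of vertices that are live at time $t$ and whose owner is assigned to $B$. This set grows with $t$. At busy times it is non-empty, and by (5) and (6) it is disjoint from $K_t(A)$.

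Group the busy times of $B$ by the value of $\lfloor\log|Z_t(B)|\rfloor$. There are at most $h$ groups, and they span disjoint intervals. For a group with first time $a$ and last time $b$, we create a piece with

$$I_P=[a,b],\qquad X_P=Z_a(B).$$

To define $S_P$, take a vertex $v$ that makes $a$ busy, and an $r,v$-path attaining $\delta_a(v)$. Let $S_P$ consist of the vertices of $B$ and the vertices of this path that are non-free at time $a$. Then $|S_P|\le m_j+\delta_a(v)\le3\cdot2^j$.

By (F1) and (F2), we have $X_P\subseteq K_a(A\cup S_P)$. Moreover $X_P\subseteq Z_b(B)$, which is disjoint from $K_b(A)$. So $P$ is a valid steady piece.

Let $\mathcal P$ consist of the single pieces and the steady pieces of all levels.

*Proof of (a).* The pieces of level $j$ weigh at most $(7k/2^j)\cdot h\cdot3\cdot2^j=21kh$ in total. The single pieces weigh $kh$. The sum is at most $L$.

*Proof of (b).* Let $u\in W_t$. If $\delta_t(o(u))=0$, then $u$ is claimed by a single piece. Otherwise choose $j$ with $2^j\le\delta_t(o(u))<2^{j+1}$, and let $B$ be the level-$j$ block to which $o(u)$ is assigned. Then $t$ is busy for $B$, and $u\in Z_t(B)$.

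Every block $B$ for which $t$ is busy has a piece that claims at least $|Z_t(B)|/2$ vertices at time $t$. Hence

$$\sum_{P\in\mathcal P}|X_{P,t}|\ge|W_t|/2\ge D_t/2.$$

The sum remains at least $D_t/2$ when each term is truncated at $D_t$.

*Proof of (c).* Only live vertices are claimed, so we may assume $y^*_{u,t}=1$. Suppose that a level-$j$ piece with interval $[a,b]$ claims $u$ at time $t$. The owner $v=o(u)$ is live from time $a$ on. Applying (6) at times $a$ and $b$ gives

$$2^{j-1}<\delta_b(v)\le\delta_t(v)\le\delta_a(v)<3\cdot2^j.$$

For fixed $u$ and $t$, at most three levels satisfy these inequalities. On each level at most one piece claims $u$ at time $t$. Finally, at most one single piece claims $u$ at time $t$. If one does, then $\delta_t(v)=0$, and no steady piece does. $\square$

**Corollary 3.7.** *In outcome [ii], inequality $(\star)$ is satisfied by $y^*$ and violated by the current vector $y$.*

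*Proof.* Sum the inequalities $\mathrm{val}(P)\le\alpha w(P)$ over the family of Lemma 3.6. This gives

$$\tfrac12\sum_t\beta_t-3\sum_{u,t}\gamma_{u,t}y^*_{u,t}\le\alpha L.$$

Subtracting this from (3) yields $(\star)$ for $y^*$.

The variable $\gamma_{u,t}$ exists only when $u\notin K_t(A)$, and then $y_{u,t}<\varepsilon=\eta/3$ by Lemma 3.1. So for the current $y$, the left side of $(\star)$ is at most $\eta\sum_{u,t}\gamma_{u,t}$. $\square$

### 3.3 Bounding the cost of rounding

Constraint (2) ensures that sampled pieces do not overlap too much. The following lemma makes this precise.

**Lemma 3.8.** *Let $(X_P)$ be a finite family of finite sets with weights $z_P\ge0$, and let $D\ge1$. Suppose that*

$$\sum_Pz_P\min\{|X_P|,D\}\ge\frac D{16}\qquad\text{and}\qquad\sum_{P:\,u\in X_P}z_P\le\frac1{32}\quad\text{for all } u.$$

*If every set is sampled at rate $\lambda$, then the union of the selected sets has fewer than $D$ elements with probability at most $e^{1-\lambda/64}$.*

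*Proof.* Let each set arrive according to an independent Poisson process of rate $z_P$, and let $U_s$ be the union of the sets that arrive during $[0,s]$. Since $1-e^{-\lambda z_P}\le\min\{1,\lambda z_P\}$, it suffices to bound $\Pr[|U_\lambda|<D]$.

Define $\phi(U)=e^{-|U|/D}$ if $|U|<D$, and $\phi(U)=0$ otherwise. Consider a state $U$ with $|U|<D$, and put $c_P=\min\{|X_P\setminus U|,D\}$. Then

$$\sum_Pz_Pc_P\ge\sum_Pz_P\min\{|X_P|,D\}-\sum_Pz_P|X_P\cap U|\ge\frac D{16}-\frac{|U|}{32}\ge\frac D{32}.$$

An arrival of $X_P$ multiplies $\phi$ by at most $e^{-c_P/D}\le1-c_P/(2D)$. Therefore

$$\frac{d}{ds}\mathbb E[\phi(U_s)]\le-\frac1{64}\mathbb E[\phi(U_s)].$$

Since $\phi(U_0)=1$, we conclude that $\Pr[|U_\lambda|<D]\le e\,\mathbb E[\phi(U_\lambda)]\le e^{1-\lambda/64}$. $\square$

**Lemma 3.9.** *Given a cover $z$, `RoundCover` returns a feasible set with probability at least $3/4$. The expected number of vertices it adds to $A$ is $O(\log h)\sum_Pw(P)z_P$.*

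*Proof.* We start with the cost. Let $(J,D)$ be the test of a steady time $t$. The steady pieces with $J\subseteq I_P$ are exactly those with a part containing $J$. They satisfy the hypotheses of Lemma 3.8, by the first inequality in (4) and by constraint (2) at time $t$. So the test fails with probability at most $1/(2h^4)$.

A steady piece has at most $2h$ parts. Each part lies in at most $h$ dyadic intervals, and there are at most $h$ possible values of $D$. Thus at most $2h^3$ tests can flag the piece, and it is flagged with probability at most $1/h$.

Single pieces have $|S_P|=1=w(P)/h$. The expected number of vertices added in Steps 1 and 3 is therefore at most

$$\Big(\lambda_1+\frac{\lambda_2}h\Big)\sum_Pw(P)z_P=O(\log h)\sum_Pw(P)z_P.$$

For feasibility, condition on the outcome of Step 1, and consider a deficient time $t$. There are three cases.

- If $t$ is steady and its test passes, then at least $\hat D_t\ge D_t$ vertices are already claimed at time $t$.
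- If $t$ is steady and its test fails, then all pieces counted in the second inequality of (4) are flagged. Their intervals contain $t$, so by (2) they satisfy the hypotheses of Lemma 3.8 with $D=\hat D_t$.
- If $t$ is not steady, then single pieces contribute at least $1/4$ to (1). Their sets $X_{P,t}$ satisfy the hypotheses of Lemma 3.8 with $D=D_t$.

In the last two cases, Step 3 leaves the quota of $t$ unmet with probability at most $e^{1-\lambda_2/64}\le1/(4n)$. A union bound over all times completes the proof. $\square$

### 3.4 Approximation factor guarantee

*Proof of Theorem 1.2.* The output of `FindCover` depends only on the instance, $k$ and $A$, and it is computed in time polynomial in $n$. Hence the inequalities $(\star)$ have polynomial encoding length, regardless of the point $(x,y)$ that produced them. Each is violated by that point, since this half of Corollary 3.7 does not use $k=|O|$. The main ellipsoid method thus runs in polynomial time for every $k$.

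Now let $k=|O|$. By Corollary 3.7, the point $(x^*,y^*)$ satisfies every inequality given to the ellipsoid method. The method cannot prove infeasibility, so it ends with outcome [i].

At that moment $|A|=O(k\log n)$ by Lemma 3.1, and the cover has cost at most $\alpha L+1$ by Corollary 3.5. By Lemma 3.9 and Markov's inequality, with probability at least $1/2$ the output is feasible and has size

$$O(k\log n)+O(L\log h)=O\big(k\log n\cdot\log(2+k)\cdot\log\log n\big).\qquad\square$$

## 4 Diffusion Algorithm

We now use the MQST algorithm as a black box. We allow any target $m\in[n]$, and ask for a smallest seed set that produces an active component with at least $m$ vertices. Theorem 1.1 is the case $m=n$ of the following statement.

**Theorem 4.1.** *There is a randomized polynomial-time $O(\log^2n\log\log n)$-approximation algorithm for technology diffusion with a given target $m$.*

*Proof.* For each $r\in V$, form an MQST instance with root $r$ and quotas $q_t=\min\{t,m\}$. The release times are the thresholds, except that $r$ is released at time 1. Compute a feasible set $S$ by Theorem 1.2. We return the smallest of the sets $S\cup\{r\}$ obtained in this way.

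Each such set reaches the target. Suppose instead that the process stops while the active component $C$ of $r$ has size $t-1<m$. The set $K_t(S)$ is connected, contains $r$, and has at least $t$ vertices. It therefore contains a vertex $v\notin C$ adjacent to $C$. This vertex is inactive, so it is not a seed, and hence $\theta(v)\le t$. But then $v$ can be activated, a contradiction.

By Theorem 1.2, it remains to prove the following form of Goldberg and Liu's reduction.

**Claim.** *If a seed set $S^*$ reaches the target, then for some root $r$ the MQST instance has a feasible set of size at most $2|S^*|$.*

Starting from $S^*$, activate vertices one at a time. Call a vertex a *connector* if it is adjacent to at least two active components when it is activated. All thresholds are at least 2, so an activation never increases the number of active components. Each connector decreases this number, so there are fewer than $|S^*|$ connectors. Let $S'$ consist of $S^*$ and the connectors.

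Take an active component of size at least $m$. As long as the current component contains a non-seed, delete its last activated vertex and pass to a largest remaining component. Read in reverse, this gives a chain $C_0\subset C_1\subset\dots\subset C_p$ with $C_0\subseteq S^*$ and $|C_p|\ge m$. Choose any $r\in C_0$.

Fix $t\le m$, and let $i$ be the least index with $|C_i|\ge t$. We show that $C_i\subseteq V_t\cup S'$. This is clear if $i=0$.

Otherwise, let $v$ be the last activated vertex of $C_i$. The components of $G[C_i\setminus\{v\}]$ were active components just before $v$ was activated, and each has size at most $|C_{i-1}|<t$. All non-seeds in them therefore have threshold less than $t$. If $v$ is a connector, then $v\in S'$. If it is not, then $\theta(v)\le|C_{i-1}|+1\le t$.

Thus $C_i\subseteq K_t(S')$, and the quota at time $t$ is met. The quotas for $t>m$ follow by monotonicity. This proves the claim and the theorem. $\square$
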